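\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
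\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremintro}{Theorem}
\numberwithin{equation}{section}

\title[Quasi-projectivity of Higgs moduli on K\"ahler manifolds]{A Criterion for
the Quasi-projectivity of the Moduli Space of Higgs Bundles on a Compact
K\"ahler Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the moduli space of polystable $G$-Higgs bundles with vanishing Chern
classes on a compact K\"ahler manifold, where $G$ is any complex reductive
group. We show that the symplectic cut always compactifies it to a K\"ahler
space, and we determine exactly when this space is projective. For $G=GL_n$, the
compactification is projective if and only if the moduli space is
quasi-projective, if and only if every connected \'etale cover of degree at most
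$n$ has projective Albanese torus. This extends theorems of Fan for Riemann
surfaces and of de Cataldo for projective manifolds. We also show that the weak
K\"ahler metric constructed by Fan is a K\"ahler metric in the strong sense.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold with fundamental group
$\Gamma$, and let $G$ be a complex reductive algebraic group, possibly
disconnected. Let $\M=\M(X,G)$ be the moduli space of polystable $G$-Higgs
bundles on $X$ with vanishing Chern classes. When $X$ is a curve of genus at
least $2$ and $G=GL_n$, Fan \cite{Fan2} extended Hausel's symplectic cut
\cite{Hausel} to the singular space $\M$ and obtained a projective
compactification. When $X$ is projective, $\M$ is quasi-projective by Simpson's
construction \cite{Simpson94}, and de Cataldo \cite{deCataldo} proved that the
corresponding compactification is projective for every $G$ (see also
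\cite{Schmitt,Simpson97}). For a general K\"ahler manifold such a theorem fails
already in rank one, where $\M=\Pic^0(X)\times H^0(X,\Omega^1_X)$. In this paper
we show that the compactification is nevertheless always K\"ahler, and that the
only obstructions to its projectivity are twisted forms of the torus
$\Pic^0(X)$.

We first fix some notation. Choose a maximal compact subgroup $K$ and an
embedding $G\subset GL_N$ with $K=G\cap U(N)$. Let $P$ be a principal $K$-bundle
such that $P\times_KG$ admits a flat connection. Put $E=P\times_K\C^N$ and
$\g_P=P\times_K\Lie(G)\subset\End E$. Let $\sC$ be the space of pairs
$(A,\Phi)$, where $A$ is a connection on $P$ and $\Phi\in\Omega^{1,0}(\g_P)$. A
pair defines operators
\[
  D''=\bar\partial_A+\Phi,\qquad D'=\partial_A+\Phi^*.
\]
We identify it with $D''$, so that $\sC$ is a complex affine space modeled on
$\Omega^1(\g_P)$. The gauge groups $\G$ of $P$ and $\G^\C$ of $P\times_KG$ act
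by $D''\cdot g=g^{-1}D''g$. The Higgs bundles form the subset $\B\subset\sC$
where $(D'')^2=0$, and a point of $\B$ is \emph{harmonic} if $D'+D''$ is flat.
We define $\M$ as the space of harmonic points modulo $\G$. Here and below, a
disjoint union over the finitely many isomorphism classes of $P$ is understood.
The relation with polystability is recalled in Section~\ref{sec:harmonic}. The
Hitchin map is
\[
  h=(\tr\Phi,\dots,\tr\Phi^N)\colon\M\to\bigoplus_{j=1}^N
  H^0(X,\operatorname{Sym}^j\Omega^1_X),
\]
and $\N=h^{-1}(0)$ is the nilpotent cone.

\begin{theoremintro}\label{thm:space}
The space $\M$ is a complex space on which $\C^*$ acts holomorphically by
scaling the Higgs field. The quotient
\[
  \Mb=\bigl((\M\times\C)\setminus(\N\times\{0\})\bigr)/\C^*
\]
is a compact complex space. It contains $\M$ as a dense open subset, whose
complement is empty or analytic of pure codimension one.
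\end{theoremintro}

Theorem~\ref{thm:space} is foundational. The moduli space for K\"ahler $X$ goes
back to Fujiki \cite{Fujiki}. Local GIT models at polystable points were
constructed by Fan \cite{Fan1} on curves, and by Buchdahl and Schumacher
\cite{BS1,BS2} for vector bundles on K\"ahler manifolds. We give a proof because
we need a precise description of the holomorphic functions near every point.

Following \cite{Fan2}, a \emph{K\"ahler metric} on a complex space is given by
continuous strictly plurisubharmonic functions on the members of an open
covering, whose differences are locally real parts of holomorphic functions. By
results of Richberg \cite{Richberg} and Varouchas \cite[Theorem~1]{Varouchas},
such functions can be replaced by smooth ones with the same differences. The
space is then K\"ahler in the usual sense.

\begin{theoremintro}\label{thm:kahler}
For every $X$ and $G$, the $L^2$ metric of $\sC$ induces a K\"ahler metric on
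$\M$. For every $c>\max_\N\|\Phi\|^2_{L^2}$, the symplectic cut at the level $c$
induces a K\"ahler metric on $\Mb$. If $X$ is a curve of genus at least $2$ and
$G=GL_n$, the potentials of the weak K\"ahler metric of \cite{Fan2} are strictly
plurisubharmonic.
\end{theoremintro}

The last assertion settles a question left open in \cite[\S1]{Fan2}. The
K\"ahler property on the stable locus is known \cite{Fujiki,BiS}, and continuous
potentials across the singularities were found in related settings in
\cite{Fan2,BS2}. The point of Theorem~\ref{thm:kahler} is strict positivity at
all singular points, including those at infinity. For finite-dimensional
reductions, the corresponding result is due to Heinzner, Huckleberry and Loose
\cite{HHL}.

To state the main result, let $\Lambda$ be a lattice on which $\Gamma$ acts
through a finite group. We regard it as a local system on $X$. Then
$H^1(X,\Lambda\otimes\Q)$ is a Hodge structure of weight one, and
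\[
  \Prym(\Lambda)=H^1(X,\Lambda\otimes\sO_X)/H^1(X,\Lambda)
\]
is a compact complex torus. We call $\Lambda$ \emph{$G$-admissible} if it is the
cocharacter lattice of an algebraic torus $T\subset G$, and $\Gamma$ acts on it
through a homomorphism from $\Gamma$ to the normalizer $N_G(T)$.

\begin{theoremintro}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\Mb$ is projective.
\item $\M$ is biholomorphic to a quasi-projective variety.
\item Every irreducible component of $\N$ is Moishezon.
\item $\Prym(\Lambda)$ is an abelian variety for every $G$-admissible lattice
  $\Lambda$.
\end{enumerate}
If they hold, there is a finite holomorphic map $\Mb\to\Mb(C,GL_N)$ for some
curve $C$ of genus at least $2$.
\end{theoremintro}

Condition (4) is automatic for projective $X$. For vector bundles it takes a
simple form.

\begin{theoremintro}\label{thm:gl}
The space $\M(X,GL_n)$ is quasi-projective if and only if every connected
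\'etale cover of $X$ of degree at most $n$ has projective Albanese torus. For
each $n\geq2$ there is a compact K\"ahler manifold $X$ with $b_1(X)=0$ such that
$\M(X,GL_k)$ is quasi-projective exactly when $k<n$.
\end{theoremintro}

We now outline the proofs. In higher dimension $\M$ can be reducible, and the
stable locus need not be dense. We therefore do not use stratifications. In
Section~\ref{sec:potential} we attach to each harmonic point $p$ a gauge
invariant potential $u_p$ for the $L^2$ metric, in the spirit of Calabi's
diastasis. In Section~\ref{sec:git} we minimize it along finite-dimensional
orbits to obtain the local models of $\M$. In Section~\ref{sec:kahler} we show
that $u_q$ has a quadratic minimum at $q$, with a constant that is uniform for
$q$ near $p$. Since $u_p-u_q$ is pluriharmonic, this makes $u_p$ strictly
plurisubharmonic. The same argument applies to the symplectic cut.

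Theorems~\ref{thm:main} and~\ref{thm:gl} are proved in
Section~\ref{sec:projective}. In one direction, each torus $\Prym(\Lambda)$ maps
finitely to $\N$. In the other, we show that on a single finite cover of $X$ all
reductive representations come from one projective manifold. Their semisimple
parts are controlled by a theorem of Zuo \cite{Zuo}, in the form proved by
Campana, Claudon and Eyssidieux \cite{CCE}, and their central parts are
controlled by (4). The known projectivity for curves is used as an input at the
last step.

All complex spaces below are reduced and Hausdorff, and varieties may be
reducible. We complete $\sC$ in the H\"older norm $C^{1,1/2}$ and the gauge
groups in $C^{2,1/2}$. H\"older and Euclidean norms are written $|\cdot|$. The
$L^2$ norm is $\|\cdot\|$, and the $L^2$ product $\ip{\cdot}{\cdot}$ is linear
in its first argument. By elliptic regularity every harmonic point is
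$\G$-equivalent to a smooth one.

\section{Preliminaries}
\subsection{Harmonic bundles}\label{sec:harmonic}
Let $\Lambda_\omega$ be contraction with the K\"ahler form, and put
\[
  \mu(A,\Phi)=-i\Lambda_\omega(F_A+[\Phi,\Phi^*]).
\]
A representation is \emph{reductive} if the Zariski closure of its image is
reductive. We use the following results of Corlette \cite{Corlette} and Simpson
\cite{Simpson88}, \cite[\S\S1--2]{Simpson92}.
\begin{enumerate}
\item[(H1)] A point of $\B$ is harmonic if and only if $\mu=0$. This uses the
  vanishing of the real Chern classes of $E$.
\item[(H2)] On a harmonic bundle, $(D'')^*=-i[\Lambda_\omega,D']$, and the
  Laplacians of $D'$ and $D''$ both equal half the Laplacian of $D'+D''$. In
  particular, harmonic forms represent the cohomology of the local system, and
  in degrees $0$ and $1$ they are the forms killed by both $D'$ and $D''$.
\item[(H3)] A Higgs vector bundle has a harmonic metric if and only if it is
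  polystable with vanishing rational Chern classes. A flat $G$-bundle has a
  harmonic reduction to $K$ if and only if its monodromy is reductive. The
  reduction is unique up to automorphisms, and $D''$ does not depend on it.
\end{enumerate}
It follows that a $G$-Higgs bundle is isomorphic to a harmonic one as soon as
its associated Higgs vector bundle has a harmonic metric. Indeed, $G$ is the
pointwise stabilizer in $GL_N$ of finitely many tensors
\cite[Proposition~3.1]{Deligne}. They define $D''$-closed sections, which are
parallel by (H2). So the flat connection is a $G$-connection with reductive
monodromy, and a harmonic reduction to $K$ returns the same $D''$. In
particular, if $(A,\Phi)$ is harmonic and $t\in\C^*$, then $(A,t\Phi)$ is
$\G^\C$-equivalent to a harmonic point.

The next result is also known; see \cite{Fujiki,Simpson92}. We recall why
projectivity is not needed. Put $e=\|\Phi\|^2$.

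\begin{proposition}\label{prop:proper}
The monodromy map $\M\to\Hom(\Gamma,G)/\!/G$ is a homeomorphism. The maps $e$
and $h$ are proper on $\M$.
\end{proposition}
\begin{proof}
The monodromy map is a continuous bijection by (H3). A harmonic point is given
by a representation and an equivariant harmonic map $\widetilde X\to G/K$, whose
energy density is a constant multiple of the pointwise square norm of $\Phi$.
Consider a sequence along which $\Phi$ is uniformly bounded, and translate the
maps so that they agree at a base point. By Arzel\`a--Ascoli and elliptic
regularity, a subsequence of the maps and representations converges. Hence a
subsequence converges in $\M$.

A bound on $e$ gives a uniform bound on $\Phi$, by the Bochner inequality for
harmonic maps. A bound on $h$ bounds the eigenvalues of $\Phi$, and hence bounds
$\Phi$ by the local estimate \cite[Lemma~2.7]{Simpson92}. Finally, a convergent
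sequence in $\Hom(\Gamma,G)/\!/G$ has reductive representatives in a compact
subset of $\Hom(\Gamma,G)$, by Kempf--Ness theory. Harmonic maps minimize
energy, so $e$ is bounded along it. Thus the inverse of the monodromy map is
continuous. In particular $\M$ is metrizable, and the properness follows.
\end{proof}

Consequently $\M$ is locally compact and Hausdorff, and $\N$ is compact.

\subsection{Moment maps and slices}\label{sec:slices}
We treat two situations together. Each consists of an affine space $\V$, a group
$\U$ of isometries with complexification $\U^\C$, and a moment map $m$.
\begin{enumerate}
\item[(I)] $\V=\sC$, $\U=\G$ and $m=\mu$.
\item[(II)] $\V=\sC\times\C$, $\U=\G\times U(1)$ and
  $m=(\mu,\|\Phi\|^2+|z|^2-c)$. Here $t\in\C^*$ sends $(A,\Phi,z)$ to
  $(A,t\Phi,tz)$, and $c>\max_\N e$.
\end{enumerate}
A \emph{solution} is a zero of $m$ whose component in $\sC$ lies in $\B$. The
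Lie algebra of $\U^\C$ has an involution $\xi\mapsto\xi^*$, whose skew-Hermitian
elements form $\Lie(\U)$.

Fix a solution $p$. The vector field generated by $\xi$ has the form
\[
  \delta_\xi(p+\alpha)=L\xi+\alpha\cdot\xi.
\]
In case (I), $L=D''_p$ and $\alpha\cdot\xi=[\alpha,\xi]$. In both cases the
adjoint of $\alpha\mapsto\alpha\cdot\xi$ is $\alpha\mapsto\alpha\cdot\xi^*$, and
\begin{align}
  L[\xi,\zeta]&=(L\xi)\cdot\zeta-(L\zeta)\cdot\xi,\label{eq:leibniz}\\
  \ip{m(p+\alpha)}{\xi}&=2\Re\ip{\alpha}{L\xi}+\ip{\alpha\cdot\xi}{\alpha}
  \qquad\text{if }\xi=\xi^*.\label{eq:moment}
\end{align}
The first identity is the Leibniz rule. The second follows by expanding the
curvature and using (H2), and in case (II) by also expanding $\|\Phi\|^2+|z|^2$.

Since $m$ vanishes on $p\,\U$, \eqref{eq:moment} gives
$\Re\ip{L\zeta}{L\xi}=0$ for $\zeta$ skew-Hermitian and $\xi$ Hermitian.
Equivalently,
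\begin{equation}\label{eq:real}
  \ip{L\xi}{L\zeta}\in\R\qquad\text{for all }\xi,\zeta\in\Lie(\U).
\end{equation}
So $L^*L$ commutes with $*$, and $\h=\ker L$ is stable under $*$. Up to an
operator of finite rank, $L^*L$ is a Laplacian. Hence $\h$ is
finite-dimensional, and $L^*L$ is invertible on $\h^\perp$ between the
appropriate H\"older spaces. Let $H\subset\U$ be the stabilizer of $p$. It is
compact, and its complexified Lie algebra is $\h$. The slice $S=\ker L^*$ is
preserved by $H$, and therefore by $\h$.

\begin{lemma}\label{lem:slice}\
\begin{enumerate}
\item The map $(\sigma,\xi)\mapsto(p+\sigma)e^\xi$ is a biholomorphism from a
  neighborhood of $0$ in $S\times\h^\perp$ onto a neighborhood of $p$. If
  $p+\alpha=(p+\sigma)e^\xi$, then $L^*L\xi=L^*\alpha+O(|\alpha|^2)$.
\item Every point near $p$ is moved by an element of $\U$ near $1$ to a point
  $p+\alpha$ in Coulomb gauge, that is, with $\Re\ip{\alpha}{L\xi}=0$ for all
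  $\xi\in\Lie(\U)$.
\item If $x_j\to p$ and $x_jk_j\to p$ with $k_j\in\U$, then a subsequence of
  $k_j$ converges to an element of $H$.
\item Two solutions in one $\U^\C$-orbit lie in one $\U$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from the implicit function theorem and the
invertibility of $L^*L$ on $\h^\perp$. In (3), the $k_j$ are uniformly bounded.
The transformation rule for connections expresses their covariant derivatives
linearly in $k_j$, with coefficients tending to zero in $C^{1,1/2}$.
Arzel\`a--Ascoli and bootstrapping give the claim.

For (4), the polar decomposition reduces us to solutions $p$ and $pe^\xi$ with
$\xi$ Hermitian. By \eqref{eq:moment}, the function
$t\mapsto\ip{m(pe^{t\xi})}{\xi}$ has derivative
$2\|\delta_\xi(pe^{t\xi})\|^2$. It vanishes at $0$ and $1$, so $pe^\xi=p$.
\end{proof}

\subsection{Kuranishi spaces}\label{sec:kuranishi}
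Consider case (I). By (H2), the stabilizer of $p$ in $\G^\C$ is the centralizer
of the monodromy and equals $H^\C$. It acts on the space
$\bH^1\subset\Omega^1(\g_P)$ of harmonic forms. Let $\mathbf G$ be the Green
operator at $p$. For $a$ in a neighborhood of the closure of a small $L^2$-ball
$B\subset\bH^1$ about $0$, the equation
\[
  \sigma+(D'')^*\mathbf G(\sigma\wedge\sigma)=a
\]
has a unique small solution $\sigma(a)=a+O(\|a\|^2)$. It is holomorphic in $a$,
lies in $S$, and has harmonic part $a$. Put $\theta(a)=p+\sigma(a)$, and let
$\Z=B\cap\theta^{-1}(\B)$. This is a closed analytic subset of $B$. By the Hodge
decomposition, every point of $(p+S)\cap\B$ near $p$ lies in $\theta(\Z)$.
Moreover,
\begin{equation}\label{eq:equivariant}
  \theta(ag)=\theta(a)g\qquad\text{if }g\in H^\C\text{ and }a,ag\in B.
\end{equation}
Indeed, this holds for $g\in H$ by uniqueness, and so it holds infinitesimally
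for $\h$. It then holds for $g=e^\nu$ with $\nu\in\h$ Hermitian, because
$\|ae^{t\nu}\|^2$ is convex in $t$ and the path $ae^{t\nu}$, $0\le t\le1$,
stays in $B$.

Let $\tau\colon\bH^1\to\C^k$ be given by generators of the algebra of
$H^\C$-invariant polynomials. We need the following standard facts
\cite{KN,Snow,HMP}.
\begin{enumerate}
\item[(Q1)] Each fiber of $\tau$ contains one closed orbit. It lies in the
  closure of every orbit in the fiber, and it contains the vectors of least norm
  in the fiber.
\item[(Q2)] For every ball $B'\subset B$ about $0$, the set $\tau(\Z\cap B')$ is
  locally closed analytic in $\C^k$ and open in $\tau(\Z)$. A function on an
  open subset of it is holomorphic if and only if its pullback to $\Z\cap B'$
  is holomorphic.
\item[(Q3)] Every $H$-invariant holomorphic germ at $0\in\bH^1$ is a holomorphic
  function of $\tau$.
\end{enumerate}
The statements about functions also hold with additional holomorphic parameters.

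\section{Invariant potentials}\label{sec:potential}
The function $\|\alpha\|^2$ is a potential for the flat metric on $\V$, but it
is not gauge invariant. In this section we correct it by a pluriharmonic
function. The construction is a local substitute for the equivariant determinant
line bundle used in \cite{Fan2}, and it needs no integrality of the K\"ahler
class.

\begin{proposition}\label{prop:potential}
Let $p$ be a solution in case (I) or (II). There is a holomorphic function $w$
near $p$ such that $u_p(p+\alpha)=\|\alpha\|^2-2\Re w(p+\alpha)$ has the
following properties.
\begin{enumerate}
\item $du_p(\delta_\xi)=\ip{m}{\xi+\xi^*}$ for all $\xi\in\Lie(\U^\C)$.
\item In the coordinates of Lemma~\ref{lem:slice}(1), $w=O(|\xi|^2)$.
\item For $k\in\U$ we have $u_{pk}(xk)=u_p(x)$ for $x$ near $p$. On a small
  neighborhood of $p$, the function $u_p$ takes equal values at $\U$-equivalent
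  points.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\lambda(p+\alpha,\xi)=-\ip{\alpha}{L\xi^*}$, which is complex bilinear in
$(\alpha,\xi)$. For $x\in\V$, consider the holomorphic $1$-form
$\beta_x=\lambda(xg,g^{-1}dg)$ on $\U^\C$. We claim that it is closed. By
complex bilinearity it suffices to evaluate $d\beta_x$ on left invariant fields
$\xi,\zeta\in\Lie(\U)$. Writing $xg=p+\alpha$, we find
\begin{align*}
  d\beta_x(\xi,\zeta)
  &=\ip{L\xi+\alpha\cdot\xi}{L\zeta}-\ip{L\zeta+\alpha\cdot\zeta}{L\xi}
    -\ip{\alpha}{L[\xi,\zeta]}\\
  &=2i\Im\ip{L\xi}{L\zeta}
    +\ip{\alpha}{(L\xi)\cdot\zeta-(L\zeta)\cdot\xi-L[\xi,\zeta]}.
\end{align*}
This vanishes by \eqref{eq:real} and \eqref{eq:leibniz}.

Let $\kappa(x,\cdot)$ be the primitive of $\beta_x$ near $1$ that vanishes at
$1$. Explicitly,
\[
  \kappa(x,e^\xi)=\int_0^1\lambda(xe^{t\xi},\xi)\,dt.
\]
Left translation by $g$ pulls $\beta_x$ back to $\beta_{xg}$. Hence, for $g$ and
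$g'$ near $1$,
\begin{equation}\label{eq:cocycle}
  \kappa(x,gg')=\kappa(x,g)+\kappa(xg,g').
\end{equation}
Also $\kappa(x,e^\eta)=0$ for $\eta\in\h$, since $L\eta^*=0$.

For $\sigma\in S$ and $\xi\in\h^\perp$, define
\[
  w((p+\sigma)e^\xi)=\kappa(p+\sigma,e^\xi).
\]
Every $g$ near $1$ can be written as $e^\eta e^\xi$ with $\eta\in\h$ and
$\xi\in\h^\perp$, and $e^\eta$ preserves $p+S$. So \eqref{eq:cocycle} gives
$w((p+\sigma)g)=\kappa(p+\sigma,g)$ for all such $g$. Applying
\eqref{eq:cocycle} again, we get $w(xg)-w(x)=\kappa(x,g)$, and therefore
$dw(\delta_\xi)=\lambda(\cdot,\xi)$ for every $\xi$. It follows that
\[
  du_p(\delta_\xi)=2\Re\ip{\alpha}{L(\xi+\xi^*)}
  +\ip{\alpha\cdot(\xi+\xi^*)}{\alpha}.
\]
By \eqref{eq:moment}, this is (1).

We have $\lambda(p+\sigma,\xi)=0$ and
$(p+\sigma)e^{t\xi}-(p+\sigma)=O(|\xi|)$, which gives (2). The first part of (3)
holds because $k$ transports all the data at $p$ to the data at $pk$. In
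particular $u_p$ is $H$-invariant. By (1) it is constant along the flows of
$\Lie(\U)$, and Lemma~\ref{lem:slice}(3) gives the second part.
\end{proof}

\section{The moduli space as a GIT quotient}\label{sec:git}
Throughout this section we are in case (I).

\subsection{Closures of orbits}
The following lemma is a Higgs analogue of results in \cite[\S4]{BS1}.

\begin{lemma}\label{lem:rigid}
Let $p$ and $q$ be harmonic, and let $\sigma\in S_p$ and $\sigma'\in S_q$ be
sufficiently small. If $(p+\sigma)g=q+\sigma'$ for some $g\in\G^\C$, then $pg=q$
and $g^{-1}\sigma g=\sigma'$. The required smallness does not depend on $g$.
\end{lemma}
\begin{proof}
Regard $g$ as a section of the harmonic bundle $\Hom(E_q,E_p)$, with operators
$D'$ and $D''$. The hypothesis says that $D''g=g\sigma'-\sigma g$. By (H2), the
slice conditions are $\Lambda_\omega D'_p\sigma=0$ and
$\Lambda_\omega D'_q\sigma'=0$. Hence
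\[
  (D'')^*D''g=-i\Lambda_\omega(D'g\wedge\sigma'+\sigma\wedge D'g).
\]
Let $g_1$ be the component of $g$ orthogonal to $\ker D''$. Then
$\|g_1\|\leq C\|D''g\|$, and $\|D'g\|=\|D''g\|$ by (H2). Pairing the equation
with $g_1$ gives
\[
  \|D''g\|^2\leq C'(|\sigma|+|\sigma'|)\|D''g\|^2,
\]
where $C'$ depends only on $p$ and $q$. So $D''g=0$, which proves both claims.
\end{proof}

Let $\B^{ss}$ be the set of points of $\B$ whose $\G^\C$-orbit closure contains
a harmonic point. If an orbit closure contains harmonic points $p$ and $q$, then
by Lemma~\ref{lem:slice}(1) the orbit meets $p+S_p$ and $q+S_q$ arbitrarily
close to $p$ and $q$. By Lemmas~\ref{lem:rigid} and~\ref{lem:slice}(4), $p$ and
$q$ define the same point of $\M$. We obtain a $\G^\C$-invariant map
\[
  \pi\colon\B^{ss}\to\M.
\]

In the next proof, the reduction to finite dimensions is the usual one
(cf.\ \cite{Szekelyhidi,BS1,Fan1}). The reduced equation is solved by minimizing
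$u_p$.

\begin{proposition}\label{prop:exist}
Let $p$ be harmonic and let $B$ be sufficiently small. For every
$a\in\Z\cap\frac12B$ there is $b\in\Z\cap\overline{aH^\C}$ such that $\theta(b)$
is $\G^\C$-equivalent to a harmonic point $x$ with $|x-p|\leq C\|a\|$. In
particular, $\theta(a)\in\B^{ss}$ and $\pi\theta(a)=[x]$.
\end{proposition}
\begin{proof}
By \eqref{eq:moment}, we have $\mu(\theta(a))=O(\|a\|^2)$, and the derivative at
$0$ of $s\mapsto\mu(pe^s)$ on Hermitian sections is $2L^*L$. The implicit
function theorem gives a smooth family of Hermitian sections $s(a)\in\h^\perp$,
with $s(a)=O(\|a\|^2)$, such that
\[
  x(a)=\theta(a)e^{s(a)}\qquad\text{satisfies}\qquad\mu(x(a))\in\h.
\]
Put $\psi(a)=u_p(x(a))$. By Proposition~\ref{prop:potential}(2),
\begin{equation}\label{eq:psi}
  \psi(a)=\|a\|^2+O(\|a\|^3).
\end{equation}
Shrink $B$ so that $\frac12\|a\|^2\leq\psi(a)\leq2\|a\|^2$ on $\overline B$.

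Given $a\in\Z\cap\frac12B$, let $b$ minimize $\psi$ on the compact set
$\overline{aH^\C}\cap\overline B$. Then $\|b\|\leq2\|a\|$, so $b\in B$. By
\eqref{eq:equivariant}, $\theta(b)$ lies in the closure of $\theta(a)\G^\C$, and
hence $b\in\Z$. Put $\nu=\mu(x(b))$ and $b_t=be^{t\nu}$ for small real $t$. Then
\[
  x(b_t)=x(b)g_t,\qquad g_t=e^{-s(b)}e^{t\nu}e^{s(b_t)}.
\]
We have $g_0=1$, and the derivative of $g_t$ at $0$ is
$\zeta=\nu+O(\|b\|\|\nu\|)$. By minimality and
Proposition~\ref{prop:potential}(1),
\[
  0=\frac{d}{dt}\Big|_{t=0}\psi(b_t)=\ip{\nu}{\zeta+\zeta^*}
  =2\|\nu\|^2\bigl(1+O(\|b\|)\bigr).
\]
Thus $\nu=0$ if $B$ is small, and $x=x(b)$ is harmonic by (H1).
\end{proof}

\subsection{Local models}
\begin{proposition}\label{prop:chart}
Let $p$ be harmonic. For a sufficiently small ball $B'$, the formula
$\varphi(\tau(a))=\pi\theta(a)$ defines a homeomorphism $\varphi$ from
$\tau(\Z\cap B')$ onto an open neighborhood $U$ of $[p]$. The set $\pi^{-1}(U)$
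is open in $\B$, and on it $\varphi^{-1}\pi$ is locally the restriction of a
holomorphic map from an open subset of $\sC$ to $\C^k$.
\end{proposition}
\begin{proof}
Let $a,a'\in\Z\cap\frac12B$. Suppose $\tau(a)=\tau(a')$. By (Q1), the two orbit
closures contain a common vector $a_0\in\frac12B$. By \eqref{eq:equivariant},
$\theta(a_0)$ lies in the orbit closures of $\theta(a)$ and $\theta(a')$.
Therefore $\pi\theta(a)=\pi\theta(a_0)=\pi\theta(a')$.

Conversely, suppose $\pi\theta(a)=\pi\theta(a')$, and take $b$ and $b'$ as in
Proposition~\ref{prop:exist}. Then $\theta(b)g=\theta(b')$ for some $g\in\G^\C$.
By Lemma~\ref{lem:rigid}, $g\in H^\C$ and $g^{-1}\sigma(b)g=\sigma(b')$. Taking
harmonic parts gives $bg=b'$, so $\tau(a)=\tau(a')$. Thus $\varphi$ is well
defined and injective on $\tau(\Z\cap\frac12B)$.

For $x=(p+\sigma)e^\xi$ in a small open neighborhood $V$ of $p$, let $a(x)$ be
the harmonic part of $\sigma$, and put $F(x)=\tau(a(x))$. The map
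$F\colon V\to\C^k$ is holomorphic. If $x\in V\cap\B$, then
$p+\sigma=\theta(a(x))$. Hence $V\cap\B\subset\B^{ss}$, and $\pi=\varphi F$ on
this set.

The classes of the harmonic points of $V$ form an open set $U_0\subset\M$, on
which $\varphi^{-1}$ is defined and continuous. Choose an open neighborhood
$U_1$ of $[p]$ with compact closure in $U_0$. Then $\varphi^{-1}$ is a
topological embedding on $U_1$. By the estimate in Proposition~\ref{prop:exist},
$\varphi$ maps the open set $\tau(\Z\cap B')$ into $U_1$ when $B'$ is small.
This proves the first assertion.

If $y\in\pi^{-1}(U)$, then the orbit closure of $y$ meets $V$. So $yg\in V$ for
some $g\in\G^\C$, and $\pi(y')=\varphi F(y'g)$ for all $y'\in\B$ near $y$. This
proves the second assertion.
\end{proof}

Let $\varphi_p$ and $\varphi_q$ be two such charts. The map
$\varphi_q^{-1}\varphi_p\tau_p=\varphi_q^{-1}\pi\theta_p$ is holomorphic by
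Proposition~\ref{prop:chart}, so $\varphi_q^{-1}\varphi_p$ is holomorphic by
(Q2). Hence the charts make $\M$ a complex space, with the following property.
\begin{itemize}
\item[$(*)$] A function on an open subset of $\M$ is holomorphic if and only if
  its composition with $\pi$ is locally the restriction of a holomorphic
  function on an open subset of $\sC$.
\end{itemize}
For a curve and $G=GL_n$, these are the Kuranishi charts of \cite{Fan1}, so we
recover the complex space studied there.

By $(*)$, the Hitchin map is holomorphic. Scaling the Higgs field commutes with
$\G^\C$, and it preserves $\B^{ss}$ by Section~\ref{sec:harmonic}. It therefore
descends to an action of $\C^*$ on $\M$, which is holomorphic by
Proposition~\ref{prop:chart} and (Q2). The map $h$ is equivariant, with positive
weights on its target. In particular, $\N$ is the largest compact
$\C^*$-invariant subset of $\M$.

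\subsection{Functoriality}
Pullback by a holomorphic map of compact K\"ahler manifolds, and extension of
the structure group along an inclusion of reductive groups, define continuous
complex affine maps between the spaces $\sC$. These maps respect gauge
transformations, scaling and harmonic points. By $(*)$, they induce
$\C^*$-equivariant holomorphic maps of moduli spaces.

\begin{proposition}\label{prop:embedding}
If a holomorphic map $f\colon X_1\to X_2$ is surjective on fundamental groups,
then $f^*\colon\M(X_2,G)\to\M(X_1,G)$ is a closed embedding of complex spaces.
\end{proposition}
\begin{proof}
It is a closed topological embedding by Proposition~\ref{prop:proper}. Let $p$
be harmonic on $X_2$, and put $p'=f^*p$. The two monodromy groups coincide, so
we may identify the stabilizers with one group $H$. By (H2), $f^*$ maps
$\bH^1_p$ to $\bH^1_{p'}$. This map is injective, since inflation is injective
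on the first cohomology of groups.

Let $a'$ be the map $x\mapsto a(x)$ from the proof of
Proposition~\ref{prop:chart}, taken at $p'$. The germ
$j=a'\circ f^*\circ\theta_p$ is $H$-equivariant, and its differential at $0$ is
the injection $f^*\colon\bH^1_p\to\bH^1_{p'}$. So $\tau_p=b\circ j$ for some
holomorphic germ $b$. Averaging over $H$ and applying (Q3), we get
$\tau_p=b_0\circ\tau_{p'}\circ j$ with $b_0$ holomorphic. In the charts, $f^*$
sends $\tau_p(a)$ to $\tau_{p'}(j(a))$. Hence it is surjective on local rings.
\end{proof}

\section{K\"ahler compactification}\label{sec:kahler}
\subsection{Symplectic cuts}
The construction in this subsection follows \cite{Hausel,Fan2}. Put
$W=(\M\times\C)\setminus(\N\times\{0\})$. The map $(h,z)$ sends $W$
equivariantly to the complement of the origin in a vector space on which $\C^*$
acts with positive weights. The action on that complement is proper. So the
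action on $W$ is proper, and $\Mb=W/\C^*$ is Hausdorff.

\begin{lemma}\label{lem:cut}
In case (II), the space of solutions modulo $\U$ is compact, and its natural map
to $\Mb$ is a homeomorphism.
\end{lemma}
\begin{proof}
This space is $\{e+|z|^2=c\}/U(1)$, where the level set is taken in
$\M\times\C$. The level set is compact because $e$ is proper, and it lies in $W$
because $c>\max_\N e$.

Let $(y,z)\in W$, and consider $e(ty)+|tz|^2$ for $t>0$. As $t\to0$ we have
$h(ty)\to0$, so by the properness of $h$ its upper limit is at most $\max_\N e$.
As $t\to\infty$, the point $(h(ty),tz)$ leaves every compact set, so the
function tends to infinity. Thus every $\C^*$-orbit in $W$ meets the level set.

By Section~\ref{sec:harmonic}, two solutions with the same image in $\Mb$ lie in
one $\U^\C$-orbit. They lie in one $\U$-orbit by Lemma~\ref{lem:slice}(4). We
have a continuous bijection from a compact space to a Hausdorff space.
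\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
The statements about $\M$ were proved in Section~\ref{sec:git}, and $\Mb$ is
compact by Lemma~\ref{lem:cut}. Let $\ell$ be a homogeneous coordinate of
$(h,z)$, of weight $d$. The action map $\C^*\times\{\ell=1\}\to\{\ell\neq0\}$ is
a cyclic \'etale cover of degree $d$. So $\{\ell\neq0\}/\C^*$, with the sheaf of
invariant holomorphic functions, is the quotient of $\{\ell=1\}$ by the $d$-th
roots of unity. This is a complex space, and such open sets cover $\Mb$. For
$\ell=z$ we obtain $\M$. It is dense because $\M\times\C^*$ is dense in $W$, and
its complement is defined locally by the single equation $z^d/\ell=0$.
\end{proof}

\subsection{The K\"ahler metrics}
Let $\sQ$ be the space of solutions modulo $\U$. Thus $\sQ=\M$ in case (I), and
$\sQ=\Mb$ in case (II). By Proposition~\ref{prop:potential}(3), the restriction
of $u_p$ to the solutions defines a continuous function near $[p]\in\sQ$. Its
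germ depends only on $[p]$, and we again denote it by $u_p$.

\begin{lemma}\label{lem:difference}
If $q$ is a solution near $p$, then near $[q]\in\sQ$ the function $u_p-u_q$ is
the real part of a holomorphic function.
\end{lemma}
\begin{proof}
The function $\|x-p\|^2-\|x-q\|^2$ is real affine. So $u_p-u_q=\Re b$ near $q$
in $\V$, with $b$ holomorphic. Applying Proposition~\ref{prop:potential}(1) to
$\xi$ and $i\xi$, we get $db(\delta_\xi)=0$ for all $\xi$. By
Proposition~\ref{prop:potential}(3), $\Re b$ is invariant under the stabilizer
$H_q$. Since $H_q$ fixes $q$, the function $b$ is invariant as well.

In case (I), (Q3) gives $b\circ\theta_q=b_0\circ\tau_q$ with $b_0$ holomorphic.
Every $x\in\B$ near $q$ has the form $\theta_q(a)e^\xi$ with $a$ and $\xi$
small. Hence $b(x)=b_0(\varphi_q^{-1}\pi(x))$, as required.

In case (II), the same argument with the parameter $z$ shows that $b$ descends
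to a holomorphic germ on $W$ at the image $y$ of $q$. This germ is locally
constant along $\C^*$-orbits. The stabilizer of $y$ in $\C^*$ is finite, so it
lies in $U(1)$, and each of its elements lifts to $H_q$. The germ is therefore
invariant under this stabilizer. By the description of $\Mb$ as a local finite
quotient, it descends to $\Mb$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $p$ be a solution. There are a neighborhood $V$ of $p$ and a constant
$\varepsilon_0>0$ with the following property. For every solution $q\in V$, and
every solution $q+\alpha$ that is in Coulomb gauge with respect to $q$ and
sufficiently close to $q$,
\[
  u_q(q+\alpha)\geq\varepsilon_0|\alpha|^2.
\]
The required closeness may depend on $q$, but $\varepsilon_0$ does not.
\end{lemma}
\begin{proof}
The Coulomb condition says that $L_q^*\alpha$ is Hermitian. Since
$m(q+\alpha)=0$, \eqref{eq:moment} gives
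\begin{equation}\label{eq:coulomb}
  2\ip{L_q^*\alpha}{\xi}=-\ip{\alpha\cdot\xi}{\alpha}
  \qquad\text{for all Hermitian }\xi.
\end{equation}
Let $\alpha_0$ be the component of $\alpha$ in $\Omega^1(\g_P)$. By
\eqref{eq:coulomb}, $(D''_q)^*\alpha_0$ is a pointwise quadratic expression in
$\alpha_0$ whose coefficients do not depend on $q$. The equation defining $\B$
gives $D''_q\alpha_0=-\alpha_0\wedge\alpha_0$. The operator $D''_q+(D''_q)^*$
differs from the fixed elliptic operator $D''_p+(D''_p)^*$ by a term of order
zero and size $O(|q-p|)$. The Schauder estimate for the latter gives
\[
  |\alpha|\leq C\bigl(|q-p|\,|\alpha|+|\alpha|^2+\|\alpha\|\bigr),
\]
with $C$ depending only on $p$. If $V$ and $\alpha$ are small, it follows that
$|\alpha|\leq2C\|\alpha\|$.

Now fix $q$, and write $q+\alpha=(q+\sigma)e^\xi$ in the slice coordinates at
$q$. By \eqref{eq:coulomb} and Lemma~\ref{lem:slice}(1), $\xi=O(|\alpha|^2)$.
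Proposition~\ref{prop:potential}(2) then gives
$u_q(q+\alpha)=\|\alpha\|^2+O(|\alpha|^4)$, with a constant depending on $q$.
For $\alpha$ sufficiently small, this is at least $|\alpha|^2/(8C^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
By Lemma~\ref{lem:difference}, the differences of the functions $u_p$ on $\sQ$
are locally real parts of holomorphic functions. We show that $u_p$ is strictly
plurisubharmonic near $[p]$. Let $F$ be a holomorphic embedding of a
neighborhood of $[p]$ into some $\C^l$. It suffices to find $\varepsilon>0$ such
that $v=u_p-\varepsilon|F|^2$ is plurisubharmonic near $[p]$.

By Proposition~\ref{prop:chart} and the holomorphy of $W\to\Mb$, the map
$x\mapsto F([x])$ on solutions near $p$ extends holomorphically to a
neighborhood of $p$ in $\V$. So it is Lipschitz near $p$, with some constant
$C_1>0$. Put $\varepsilon=\varepsilon_0/C_1^2$.

Let $q$ be any solution near $p$. By Lemma~\ref{lem:slice}(2), every point of
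$\sQ$ sufficiently near $[q]$ has a representative $q+\alpha$ to which
Lemma~\ref{lem:growth} applies. Hence
\[
  u_q-\varepsilon|F-F([q])|^2\geq0
\]
near $[q]$, with equality at $[q]$. By Lemma~\ref{lem:difference}, the left side
differs from $v$ by the real part of a holomorphic function. Thus $v$ is bounded
below near $[q]$ by the real part of a holomorphic function, with equality at
$[q]$.

It follows that the restriction of $v$ to any holomorphic disc satisfies the
sub-mean value inequality on all small circles about every point. So this
restriction is subharmonic. By \cite[Theorem~5.3.1]{FN}, an upper semicontinuous
function on a complex space that is subharmonic on every holomorphic disc is
plurisubharmonic. This proves the assertions for $\M$ and $\Mb$.

Finally, let $X$ be a curve of genus at least $2$ and let $G=GL_n$. At a stable
point $q$, the group $H_q$ acts trivially on $\bH^1$, so $a$ is a local
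coordinate on $\M$ and $u_q$ is the function $\psi$ of \eqref{eq:psi}. Its Levi
form at $[q]$ is the $L^2$ metric. By Lemma~\ref{lem:difference}, each $u_p$ is
therefore a potential for the $L^2$ metric on the stable locus. Up to a positive
constant factor, the same is true of each continuous potential $\varrho$ of
\cite{Fan2}. After rescaling, $\varrho-u_p$ is continuous, and it is
pluriharmonic on a dense Zariski open subset of the normal space $\M$. It is
plurisubharmonic by the Grauert--Remmert extension theorem. Hence $\varrho$ is
strictly plurisubharmonic.
\end{proof}

\section{Projectivity}\label{sec:projective}
We use three known results.
\begin{enumerate}
\item[(P1)] The morphism
  $\Hom(\Gamma,G)/\!/G\to\Hom(\Gamma,GL_N)/\!/GL_N$ is finite \cite{Vinberg}.
\item[(P2)] Let $X'$ be a compact K\"ahler manifold, and let $\rho$ be a
  representation of $\pi_1(X')$ whose image is torsion free and Zariski dense in
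  a semisimple group. Then there is a holomorphic map from $X'$ to a normal
  projective variety, the Shafarevich morphism, with the following property. A
  holomorphic map from a compact connected manifold $Z$ to $X'$ lands in a fiber
  if and only if $\rho(\pi_1Z)$ is finite \cite[Th\'eor\`eme~1]{CCE}.
\item[(P3)] If $C$ is a curve of genus at least $2$, then $\Mb(C,GL_N)$ is
  projective. This is \cite[Theorem~3.1.1]{deCataldo}, combined with the
  comparison of the analytic and algebraic moduli spaces in \cite{Fan1}; see
  also \cite{Fan2}.
\end{enumerate}

\subsection{Tori in the nilpotent cone}
\begin{proposition}\label{prop:necessary}
For every $G$-admissible lattice $\Lambda$, there is a holomorphic map
$\Prym(\Lambda)\to\N$ with finite fibers.
\end{proposition}
\begin{proof}
Let $\Lambda$ be defined by $T$ and a homomorphism $\Gamma\to N_G(T)$. The group
$N_G(T)$ is reductive. The map $\M(X,N_G(T))\to\M(X,G)$ preserves nilpotent
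cones, and it has finite fibers by (P1). So we may assume that $T$ is normal in
$G$. It is then central in the identity component $G^0$, and $G$ acts on
$\Lambda$ through $G/G^0$.

Replace the homomorphism by a reductive one in the closure of its conjugacy
class. This does not change the isomorphism class of the local system $\Lambda$.
We obtain a harmonic point on a bundle $P$ to which $\Lambda$ is associated.
Scaling its Higgs field to zero and using the properness of $h$, we find a
harmonic point $p$ on the same bundle with $[p]\in\N$. Let $\rho$ be its
monodromy.

The unitary local system $\Lambda\otimes\C$ is a central subbundle of $\g_P$.
Let $\beta$ be a harmonic $(0,1)$-form with values in it. Then $\beta$ is closed
and central, so $p+\beta$ is harmonic, with flat connection
$D'+D''+\beta-\beta^*$. It has the same Higgs field as $p$. By $(*)$, the map
$\beta\mapsto[p+\beta]$ is a holomorphic map $H^1(X,\Lambda\otimes\sO_X)\to\N$.

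The assignment $\beta\mapsto[\beta-\beta^*]$ identifies the source with
$H^1(X,\Lambda\otimes i\R)$. The monodromy of $p+\beta$ is the twist of $\rho$
by the corresponding class in $H^1(\Gamma,\Lambda\otimes U(1))$. After rescaling
$\beta$ by $2\pi i$, our map therefore descends to $\Prym(\Lambda)$.

Put $\Gamma'=\rho^{-1}(G^0)$ and $T'=G^0/[G^0,G^0]$. The conjugacy class of a
twist of $\rho$ determines the induced homomorphism $\Gamma'\to T'$ up to the
action of the finite group $G/G^0$. Twisting multiplies this homomorphism by the
image of the twist under a group homomorphism
\[
  \Prym(\Lambda)\to\Hom(\Gamma',T').
\]
Restriction to $\Gamma'$ is injective on cohomology with real coefficients, and
$T\to T'$ has finite kernel. So this group homomorphism has injective
differential, and its kernel is finite. Hence our map has finite fibers.
\end{proof}

\subsection{Reduction to a curve}
\begin{lemma}\label{lem:generic}
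There are reductive representations $\rho_1,\dots,\rho_r\colon\Gamma\to G$ such
that $\bigcap_i\ker\rho_i$ lies in the kernel of every reductive representation
$\Gamma\to G$.
\end{lemma}
\begin{proof}
If $\rho$ is reductive, the algebra spanned by $\rho(\Gamma)$ in $\End\C^N$ is
semisimple, so its trace form is nondegenerate. Thus $\rho(\gamma)=1$ if and
only if $\tr\rho(\gamma\gamma')=\tr\rho(\gamma')$ for all $\gamma'\in\Gamma$.
For each $\gamma$, this condition defines a Zariski closed subset $Z_\gamma$ of
$\Hom(\Gamma,G)/\!/G$. Since $\Gamma$ is countable, each irreducible component
has a point $[\rho_i]$ that lies in $Z_\gamma$ only when the whole component
does. These points have the required property.
\end{proof}

\begin{proposition}\label{prop:factor}
Assume condition (4) of Theorem~\ref{thm:main}. Then there are a finite
connected \'etale cover $X'\to X$, a compact K\"ahler modification $X''\to X'$,
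and a holomorphic map $f\colon X''\to Y$ to a projective manifold, with the
following properties. The map $f$ is surjective on fundamental groups, and the
restriction to $\pi_1(X'')$ of every reductive representation $\Gamma\to G$
factors through $\pi_1(Y)$.
\end{proposition}
\begin{proof}
Take $\rho_1,\dots,\rho_r$ as in Lemma~\ref{lem:generic}. Let $G_i$ be the
identity component of the Zariski closure of $\rho_i(\Gamma)$, and let $T_i$ be
its connected center. Since $\rho_i(\Gamma)$ normalizes $T_i$, the cocharacter
lattice $\Lambda_i$ of $T_i$ is $G$-admissible.

By Selberg's lemma there is a normal subgroup $\Gamma'\subset\Gamma$ of finite
index such that, for each $i$, the group $\rho_i(\Gamma')$ lies in $G_i$, and
both it and its image in $G_i/T_i$ are torsion free. Let $X'$ be the
corresponding cover. The image of $\Gamma'$ in the semisimple group $G_i/T_i$ is
Zariski dense. Let $X'\to\Sigma_i$ be the Shafarevich morphism given by (P2).

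Next put $T_i'=G_i/[G_i,G_i]$. The representation $\rho_i$ induces a
$\Gamma$-equivariant homomorphism
\[
  \chi_i\colon H_1(X',\ZZ)\to T_i',
\]
and $\Lie(T_i')=\Lambda_i\otimes\C$ as a $\Gamma$-module. We have
\[
  H^1(X,\Lambda_i\otimes\Q)=\Hom_\Gamma(H_1(X',\Q),\Lambda_i\otimes\Q).
\]
Evaluation defines a morphism of Hodge structures
\[
  H^1(X,\Lambda_i\otimes\Q)\otimes\Lambda_i^\vee\to H^1(X',\Q).
\]
Its source is polarizable by (4), and so its image $I_i$ is polarizable.
Therefore the Albanese torus of $X'$ has a quotient $A_i$ that is an abelian
variety and satisfies $H^1(A_i,\Q)=I_i$.

Let $R_i$ be the kernel of $H_1(X',\ZZ)\to H_1(A_i,\Q)$. By construction it is
the common kernel of all equivariant maps to $\Lambda_i\otimes\Q$. Rational
representations of $\Gamma/\Gamma'$ are semisimple, so every equivariant map
$R_i\to\Lambda_i\otimes\Q$ extends to $H_1(X',\ZZ)$, and hence is zero. Thus the
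algebraic group $\Hom_\Gamma(R_i,T_i')$ has trivial Lie algebra and is finite.
In particular $\chi_i|_{R_i}$ has finite order, and $\chi_i(R_i)$ is finite.

Take the Stein factorization of the map
\[
  X'\to\prod_i(\Sigma_i\times A_i).
\]
Its base is finite over a projective variety, and so it is projective. Resolve
the base and blow up $X'$. We obtain a surjective holomorphic map
$f\colon X''\to Y$ with connected fibers, where $Y$ is a projective manifold and
$X''$ is a compact K\"ahler manifold with $\pi_1(X'')=\Gamma'$.

Let $Z$ be a general fiber of $f$. It is contracted in $\Sigma_i$, so $\pi_1(Z)$
has finite image in $G_i/T_i$. It is contracted in $A_i$, so its homology maps
into $R_i$, and $\pi_1(Z)$ has finite image in $T_i'$. The homomorphism
$G_i\to G_i/T_i\times T_i'$ has finite kernel. Hence $\rho_i(\pi_1Z)$ is finite,
and it is trivial because $\rho_i(\Gamma')$ is torsion free.

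The rest is a standard argument (cf.\ \cite[\S2.2]{CCE}). Over the Zariski open
set $Y^0$ of regular values, $f$ is a fiber bundle with connected fibers. So
$f_*\colon\Gamma'\to\pi_1(Y)$ is surjective, and $\rho_i$ descends to
$\pi_1(Y^0)$. The kernel of $\pi_1(Y^0)\to\pi_1(Y)$ is normally generated by the
meridians of the divisorial components of $Y\setminus Y^0$. Each such component
is dominated by a divisor in $X''$, whose meridian is trivial in $X''$ and maps
to a conjugate of a positive power of the given meridian. Since
$\rho_i(\Gamma')$ is torsion free, $\rho_i$ descends to $\pi_1(Y)$. Therefore
$\ker f_*\subset\bigcap_i\ker\rho_i$, and Lemma~\ref{lem:generic} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Chow's theorem,
since $\Mb\setminus\M$ is analytic and $\N$ is compact and analytic.

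Assume (3). By Proposition~\ref{prop:necessary}, $\Prym(\Lambda)$ is finite over
an irreducible analytic subset of a Moishezon space. So it is Moishezon, and a
Moishezon torus is an abelian variety. This proves (4).

Assume (4), and take $f\colon X''\to Y$ as in Proposition~\ref{prop:factor}.
Pullback and extension of the structure group give an equivariant holomorphic
map
\[
  R\colon\M(X,G)\to\M(X'',GL_N).
\]
It is proper, because $h$ is proper and the pullback of symmetric differentials
to $X''$ is injective. A semisimple representation of $\Gamma$ is a direct
summand of the representation induced from its restriction to $\Gamma'$. Hence
only finitely many have a given restriction, up to isomorphism. Together with
(P1), this shows that $R$ has finite fibers.

By Proposition~\ref{prop:factor}, the image of $R$ lies in $f^*\M(Y,GL_N)$. The
map $f^*$ is a closed embedding by Proposition~\ref{prop:embedding}, and
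$\M(X,G)$ is reduced. So $R$ factors through a finite equivariant holomorphic
map $\M(X,G)\to\M(Y,GL_N)$.

Let $C\subset Y\times\mathbb P^2$ be a smooth complete intersection curve of
sufficiently ample divisors. It has genus at least $2$, and
$\pi_1(C)\to\pi_1(Y)$ is surjective by the Lefschetz theorem. Applying
Proposition~\ref{prop:embedding} again, we obtain a finite equivariant
holomorphic map
\[
  \Psi\colon\M(X,G)\to\M(C,GL_N).
\]
The preimage under $\Psi$ of the nilpotent cone is compact and
$\C^*$-invariant, so it lies in $\N$. Therefore $\Psi\times\mathrm{id}_\C$
induces a holomorphic map $\Mb(X,G)\to\Mb(C,GL_N)$. Its fiber over the orbit of
$(y,z)$ is the image of the finite set $\Psi^{-1}(y)\times\{z\}$. Since its
source is compact, the map is finite. By (P3) the target has an ample line
bundle, whose pullback is ample. This proves (1) and the last assertion.
\end{proof}

\subsection{The general linear group}
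\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Let $X_1\to X$ be a connected \'etale cover of degree $d\leq n$. The action of
$\Gamma$ on a fiber defines a homomorphism to the permutation matrices in
$GL_d\subset GL_n$, which normalize the diagonal torus of $GL_d$. For the
resulting admissible lattice, $\Prym(\Lambda)=\Pic^0(X_1)$. This torus is dual
to the Albanese torus of $X_1$. So the condition on covers is necessary, by
Theorem~\ref{thm:main}.

Conversely, let $\Lambda$ be defined by $T\subset GL_n$ and a homomorphism from
$\Gamma$ to its normalizer. The group $\Gamma$ permutes the set $\Xi$ of weights
of $T$ on $\C^n$, which has at most $n$ elements. Pairing with the weights gives
an equivariant injection $\Lambda\to\ZZ^\Xi$, which splits over $\Q$. Hence
$H^1(X,\Lambda\otimes\Q)$ is a Hodge substructure of $\bigoplus_jH^1(X_j,\Q)$,
where the $X_j$ are the covers defined by the orbits of $\Gamma$ on $\Xi$. They
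have degree at most $n$. If their Albanese tori are projective, this Hodge
structure is polarizable, and condition (4) of Theorem~\ref{thm:main} holds.

For the examples, let $A$ be a non-projective compact complex torus, and put
\[
  A_0=\{(a_1,\dots,a_n)\in A^n:a_1+\dots+a_n=0\}.
\]
By Serre's construction \cite{Serre}, there is a simply connected projective
manifold $Y$ on which the symmetric group $\mathfrak S_n$ acts freely. The
quotient $X=(A_0\times Y)/\mathfrak S_n$ is a compact K\"ahler manifold, and its
fundamental group is an extension of $\mathfrak S_n$ by $\pi_1(A_0)$.

Let $X_1\to X$ be a connected \'etale cover of degree less than $n$. The image
$J\subset\mathfrak S_n$ of $\pi_1(X_1)$ has index less than $n$. An intransitive
subgroup has index at least $n$, so $J$ is transitive. It follows that
$H^1(X_1,\Q)=H^1(A_0,\Q)^J=0$. In particular $b_1(X)=0$, and $\M(X,GL_k)$ is
quasi-projective for $k<n$.

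On the other hand, the cover $(A_0\times Y)/\mathfrak S_{n-1}$ has degree $n$,
and the last coordinate maps it onto $A$. Its Albanese torus surjects onto $A$
and is not projective. Therefore $\M(X,GL_k)$ is not quasi-projective for any
$k\geq n$.
\end{proof}

\end{document}
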